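\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{One-loop divergences of chiral gravity on arbitrary Einstein backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the one-loop divergence of chiral Einstein-Cartan gravity on every closed Einstein four-manifold, for any cosmological constant. The gauge-fixed action splits into two Dirac operators with mass terms. When the connection is integrated out first, the determinant is exactly that of metric GR. When the first-order operator is regulated directly, the logarithmic coefficient is the metric one plus $\chi+\frac72\tau$, where $\chi$ is the Euler characteristic and $\tau$ the signature. This corrects the value $\frac{67}{90}R_{\mu\nu\rho\sigma}^2$ reported for $\Lambda=0$. For the pure connection formulation, previously computed only on instantons, we find the shift $2\chi+7\tau$ on every non-degenerate Einstein background. Finally, we exhibit a chiral deformation of the action whose one-loop divergence lies outside the family of such deformations. This disproves Krasnov's conjecture that the family is closed under renormalisation.
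\end{abstract}

\section{Introduction}

General Relativity (GR) in four dimensions can be written using only the self-dual half of the spin connection \cite{Plebanski,CDJM}. The resulting chiral Einstein-Cartan action is polynomial, and Krasnov and Shtanov found a gauge in which its flat-space Feynman rules are very simple \cite{KS}. Eliminating the connection from this action gives metric GR. Eliminating the tetrad gives the pure connection formulation \cite{Kpure}. The action also admits an infinite family of chiral deformations \cite{K06}. It is natural to ask how these theories are related at one loop.

For metric GR on a background with $R_{\mu\nu}=\Lambda g_{\mu\nu}$, the coefficient of the logarithmic divergence is \cite{CD}
\begin{equation}\label{metric}
\gamma_{\rm metric}=\frac1{(4\pi)^2}\int\Big(\frac{53}{45}\Riem^2-\frac{58}{5}\Lambda^2\Big),
\qquad \Riem^2=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}.
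\end{equation}
Chattopadhyay \cite{Ch} took the gauge of \cite{KS} to Ricci-flat backgrounds and applied the heat kernel to the square of the first-order operator. He obtained $67/90$ in place of $53/45$, and concluded that the two quantum theories differ.

Groh, Krasnov and Steinwachs \cite{GKS} treated the pure connection theory on instantons, where the self-dual Weyl curvature vanishes. Their result differs from (\ref{metric}) by an integer. For other backgrounds they gave a formal argument for agreement up to finitely many modes, but did not compute the coefficient. A formal equivalence for non-chiral first-order gravity was given in \cite{ACZ}, and off-shell Palatini counterterms were recently computed in \cite{BM}. Krasnov and Shaw studied the Dirac operators of the chiral theory on hyper-K\"ahler backgrounds \cite{KSh1}, and related first-order factorisations at constant curvature \cite{KSh2}.

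We carry out both chiral computations with no vanishing condition on the Weyl curvature. The results are
\begin{equation}\label{main}
\gamma_{\rm EC}=\gamma_{\rm metric}+\chi+\tfrac72\tau,
\qquad
\gamma_{\rm conn}=\gamma_{\rm metric}+2\chi+7\tau .
\end{equation}
The integer $2\chi+7\tau$ is minus the index of the Dirac operator in the gauge-fixed action. The three formulations therefore have the same divergence up to topological terms, as happens for dual $p$-form theories \cite{DvN}. The signature term is odd under parity and has no counterpart in (\ref{metric}).

The deformed theories behave differently. Krasnov conjectured that their family is closed under renormalisation \cite{K06}. The one-loop test was proposed in \cite{GKS}, and a positive outcome was anticipated in \cite{K14}, by analogy with the Yang-Mills case \cite{K15}. We show that closure fails at one loop.

Sections 2 and 3 set up the action and its gauge fixing. Section 4 contains the Einstein-Cartan computation. Sections 5 and 6 treat the pure connection theory and the deformations. The Appendix proves the geometric identities and the two lemmas that we use.

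\section{Review: Chiral Einstein-Cartan theory}

We work on a closed oriented Riemannian four-manifold, and trade symmetric pairs of unprimed spinor indices for an index $i=1,2,3$. The tetrad enters through $\Sigma^1=e^{01}+e^{23}$, $\Sigma^2=e^{02}+e^{31}$, $\Sigma^3=e^{03}+e^{12}$. These forms span the bundle $E=\Lambda^+$ and obey $\Sigma^i\wedge\Sigma^j=2\delta^{ij}\,{\rm vol}$. The action is
\begin{equation}\label{action}
S=\frac1{8\pi G}\int\Sigma^i\wedge F^i+\frac\Lambda6\,\Sigma^i\wedge\Sigma^i,
\qquad F^i=dA^i+\tfrac12\epsilon^{ijk}A^j\wedge A^k .
\end{equation}
Its field equations say that $A$ is the Levi-Civita connection on $E$ and that
\begin{equation}\label{eom}
F^i=-M^{ij}\Sigma^j,\qquad M=W^++\Lambda/3,\qquad \tr M=\Lambda .
\end{equation}
Here $W^\pm$ are the halves of the Weyl curvature, viewed as endomorphisms of $\Lambda^\pm$.

From now on $\nabla$ and $d$ are background covariant derivatives, $d^-$ is the anti-self-dual part of $d$, and a star denotes the adjoint. The bracket $\la\,,\ra$ is the $L^2$ product of forms. On one-forms set $(J^i\xi)_\nu=\xi^\mu\Sigma^i_{\mu\nu}$, so that $J^iJ^j=-\delta^{ij}+\epsilon^{ijk}J^k$. Define $T:\Lambda^1\to E\otimes\Lambda^1$ by $(T\xi)^i=J^i\xi$. Then
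\begin{equation}\label{T}
T^*a=-J^ia^i,\qquad T^*T=3,\qquad T^*MT=\Lambda,\qquad
(TT^*a)^k=a^k+\epsilon^{ijk}J^ia^j .
\end{equation}

Four Laplace-type operators will appear:
\begin{equation}\label{laplacians}
\begin{aligned}
\Delta_0&=\nabla^*\nabla-2\Lambda &&\text{on scalars},\\
\Delta_1&=\nabla^*\nabla-\Lambda &&\text{on }\Lambda^1,\\
\Delta_2&=\nabla^*\nabla+\tfrac23\Lambda-2W^+-2W^- &&\text{on }E\otimes\Lambda^-,\\
\Delta_E&=\nabla^*\nabla &&\text{on }E .
\end{aligned}
\end{equation}
The first three are the trace, ghost and tracefree graviton operators of metric GR in de Donder gauge. The following identities hold on any Einstein background and are derived in Appendix A.1:
\begin{align}
&d^-\nabla=0\ \text{ on }E,\qquad 2d^-d^*=\Delta_2+2M\ \text{ on }E\otimes\Lambda^-,\label{I1}\\
&d^*T^*\nabla=0,\qquad \nabla^*TT^*\nabla=\Delta_E+2(\Lambda-M)\ \text{ on }E,\label{I2}\\
&d^-MT=Md^-T,\qquad \nabla^*MT=M\nabla^*T\ \text{ on }\Lambda^1,\label{I3}\\
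&(2d^*d^-+\nabla\nabla^*)\,T=T\Delta_1+2MT\ \text{ on }\Lambda^1.\label{I4}
\end{align}

\subsection{Symmetries}

The primed half of the Lorentz group does not act on $\Sigma$ or $A$. It is fixed algebraically and contributes no propagating ghosts. Let $\sigma=\delta\Sigma$ and $a=\delta A$ be the fluctuations. The unprimed rotations $\phi$, and the diffeomorphisms $\xi$ corrected by a rotation, act as
\begin{equation}\label{sym}
\delta\sigma^i=d(T\xi)^i+\epsilon^{ijk}\Sigma^j\phi^k,\qquad
\delta a=\nabla\phi-MT\xi .
\end{equation}

\section{BRST formalism}

\subsection{Linearised action}

The thirteen components of $\sigma$ are
\begin{equation}
\sigma^i=\rho^i+(u\,\delta^{ij}+\epsilon^{ijk}r^k)\Sigma^j,\qquad \rho^i\in\Lambda^- .
\end{equation}
The field $r$ is an infinitesimal rotation. The metric perturbation has trace $4u$ and tracefree part $-\Sigma^i_{\mu\alpha}\rho^{i\,\alpha}{}_{\nu}$.

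Let $\Sigma_{(2)}$ be the second-order term in the expansion of $\Sigma$. Since $\Sigma^i\wedge\Sigma^j$ is pure trace,
\[
(W^+)^{ij}\big(2\Sigma^i_{(2)}\wedge\Sigma^j+\sigma^i\wedge\sigma^j\big)=0 .
\]
Using this and (\ref{eom}), and dropping the factor $1/8\pi G$, the quadratic action is
\begin{equation}
S_2=\int\sigma^i\wedge da^i+\tfrac12\epsilon^{ijk}\Sigma^i\wedge a^j\wedge a^k+\tfrac12M^{ij}\sigma^i\wedge\sigma^j .
\end{equation}
We have $\rho^i\wedge da^i=-(\rho^i,da^i)\,{\rm vol}$ and $\Sigma^j\wedge da^i=d^*(J^ja^i)\,{\rm vol}$, where $(\,,)$ is the pointwise product. With $w=T^*a$, the last relation in (\ref{T}) then gives
\begin{equation}\label{S2}
\begin{split}
S_2={}&\la a,\nabla r-d^*\rho\ra-\la w,du+T^*\nabla r\ra-\tfrac12\|a\|^2+\tfrac12\|w\|^2\\
&-\tfrac12\la\rho,M\rho\ra+\Lambda\|u\|^2+\la r,(\Lambda-M)r\ra .
\end{split}
\end{equation}
The second line is the tetrad mass term.

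\subsection{Gauge fixing}

The linearised BRST operator $\mathsf s$ acts on $\sigma$ and $a$ by (\ref{sym}), with ghosts $(c,b)$ in place of $(\xi,\phi)$. The antighosts transform as $\mathsf s\bar c=\lambda$ and $\mathsf s\bar b=\beta$. The de Donder vector of the metric perturbation is
\begin{equation}
f=-T^*d^*\rho-du .
\end{equation}
It does not involve $r$, and it obeys $\mathsf sf=-\Delta_1c$. We use a covariant form of the gauge of \cite{KS}, with gauge-fixing fermion
\begin{equation}
\psi=\la\bar c,f-\lambda\ra+\la\nabla\bar b,a+T\lambda\ra .
\end{equation}
By (\ref{I3}), its variation is $\mathsf s\psi=S_{\rm gf}+S_{\rm gh}$, where
\begin{align}
S_{\rm gf}&=\la\lambda,f\ra-\|\lambda\|^2+\la\nabla\beta,a+T\lambda\ra,\\
S_{\rm gh}&=\la\bar c,\Delta_1c\ra-\la\bar b,\Delta_Eb-M\nabla^*Tc\ra .\label{ghost}
\end{align}

Now introduce
\begin{equation}
\Omega=a+T\lambda,\qquad \omega=w+\lambda,\qquad
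H=(-\rho/\sqrt2,\ r+\beta),\qquad h=(u,r).
\end{equation}
This algebraic change of variables is invertible, because $T^*\Omega-\omega=2\lambda$. Define
\begin{equation}
\begin{aligned}
D_1(\varrho,\eta)&=\sqrt2\,d^*\varrho+\nabla\eta, & C_1&={\rm diag}(-2M,\,0),\\
D_2(u,r)&=du+T^*\nabla r, & C_2&={\rm diag}(-2\Lambda,\,2M-2\Lambda).
\end{aligned}
\end{equation}
The operator $D_1$ maps $E\otimes(\Lambda^-\oplus\Lambda^0)$ to $E\otimes\Lambda^1$, and $D_2$ maps $\Lambda^0\oplus E$ to $\Lambda^1$. Both are twisted chiral Dirac operators. We find
\begin{equation}\label{split}
\begin{split}
S_2+S_{\rm gf}={}&\Big[\la\Omega,D_1H\ra-\tfrac12\|\Omega\|^2+\tfrac12\la H,C_1H\ra\Big]\\
&-\Big[\la\omega,D_2h\ra-\tfrac12\|\omega\|^2+\tfrac12\la h,C_2h\ra\Big].
\end{split}
\end{equation}
To check this, expand the right side. The terms $\la\lambda,T^*\nabla r\ra$ cancel between the brackets, and $\|\omega\|^2-\|\Omega\|^2=\|w\|^2-\|a\|^2-2\|\lambda\|^2$. Thus the two sectors decouple on every Einstein background, with the mass term included.

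\section{Heat kernel computation}

\subsection{One-loop effective action}

Let $k(\Delta)$ be the $t^0$ coefficient in the small-$t$ expansion of $\Tr e^{-t\Delta}$. For an elliptic differential operator $P$ of order $m$, a momentum cutoff $L$ gives
\begin{equation}
\log|\det P|=-\frac12\int_{L^{-2m}}\frac{dt}t\Tr e^{-tP^*P}=-\ell(P)\log L+\dots,
\qquad \ell(P):=m\,k(P^*P).
\end{equation}
For a self-adjoint Laplace-type operator, $\ell(\Delta)=2k(\Delta)$. For a first-order operator this is the squaring prescription of \cite{Ch}. The logarithmic part of the effective action is $-\gamma\log L$, with
\begin{equation}
\gamma=\tfrac12\ell(\text{bosonic operator})-\ell(\text{ghost operator}).
\end{equation}
Zero modes are counted in $k$, so $\gamma$ is the integral of a local density. We use two lemmas, proved in Appendix A.2.

\begin{lemma}\label{L1}
The number $\ell(P)$ is unchanged when $P$ is multiplied on either side by a bundle isomorphism. For a block triangular elliptic operator, $\ell$ is the sum of its values on the diagonal blocks.
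\end{lemma}

\begin{lemma}\label{L2}
Let $D$ be a first-order operator such that $D^*D$ and $DD^*$ are of Laplace type. Let $C$ be a symmetric bundle endomorphism of its domain. Then
\begin{equation}\label{L2a}
\ell\begin{pmatrix}C&D^*\\ D&-1\end{pmatrix}=\ell(D^*D+C)-\ind D .
\end{equation}
If $C$ is invertible at every point, then also
\begin{equation}\label{L2b}
\ell(DC^{-1}D^*+1)=\ell(D^*D+C)-2\ind D .
\end{equation}
\end{lemma}

By Lemma \ref{L1}, the normalisations of the fields do not affect $\gamma$.

\subsection{Gravitational sector}

Up to sign, each bracket in (\ref{split}) has an operator of the form (\ref{L2a}). Integrating out $\Omega$ and $\omega$ leaves $D_n^*D_n+C_n$, for $n=1,2$.

\subsubsection{$(H,\Omega)$ sector}

The identities (\ref{I1}) give
\begin{equation}\label{sq1}
D_1^*D_1=(\Delta_2+2M)\oplus\Delta_E,\qquad D_1^*D_1+C_1=\Delta_2\oplus\Delta_E .
\end{equation}
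The connection $A$ is self-dual, and $D_1^*$ is its deformation operator. By the Atiyah-Hitchin-Singer formula \cite{AHS}, $\ind D_1^*=2p_1(E)-\frac32(\chi-\tau)$. Since $p_1(\Lambda^+)=2\chi+3\tau$,
\begin{equation}\label{ind1}
\ind D_1=-\tfrac12(5\chi+15\tau).
\end{equation}

\subsubsection{$(h,\omega)$ sector}

The identities (\ref{I2}) give
\begin{equation}\label{sq2}
D_2^*D_2-2\Lambda=\Delta_0\oplus(\Delta_E-2M),\qquad D_2^*D_2+C_2=\Delta_0\oplus\Delta_E .
\end{equation}
The mass term cancels the Weyl curvature in the operator on $r$. As $T^*\nabla r=d^*(r^i\Sigma^i)$, the operator $D_2$ is $d+d^*$ on $\Lambda^0\oplus\Lambda^+$. Hodge theory then gives
\begin{equation}\label{ind2}
D_2D_2^*=\Delta_1+2\Lambda,\qquad \ind D_2=b_0-b_1+b_+=\tfrac12(\chi+\tau).
\end{equation}
Adding the two indices,
\begin{equation}\label{ind}
\ind D_1+\ind D_2=-2\chi-7\tau .
\end{equation}

\subsection{Ghost sector}

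The operator in (\ref{ghost}) is triangular, with diagonal blocks $\Delta_1$ and $-\Delta_E$. The mixing term therefore affects neither its spectrum nor its value of $\ell$, which is $2k(\Delta_1)+2k(\Delta_E)$.

\subsection{Final result and comparison with metric gravity}

\begin{theorem}\label{T1}
Consider (\ref{action}) on a closed oriented Einstein four-manifold, with any $\Lambda$.

(a) If $\Omega$ and $\omega$ are integrated out first, the modulus of the one-loop determinant is
\[
\big|\det\Delta_1\big|\,\big|\det\Delta_2\,\det\Delta_0\big|^{-1/2}.
\]
This is the determinant of metric GR, including its finite part.

(b) If the first-order operator is regulated directly, then $\gamma_{\rm EC}=\gamma_{\rm metric}+\chi+\frac72\tau$. Explicitly, with $\tilde R_{\mu\nu\rho\sigma}=\frac12\epsilon_{\mu\nu}{}^{\alpha\beta}R_{\alpha\beta\rho\sigma}$,
\begin{equation}\label{EC}
\gamma_{\rm EC}=\frac1{(4\pi)^2}\int\Big(\frac{151}{90}\Riem^2+\frac76R^{\mu\nu\rho\sigma}\tilde R_{\mu\nu\rho\sigma}-\frac{58}5\Lambda^2\Big).
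\end{equation}

(c) The value in (b) is constant along any smooth family of gauges in which the bosonic operator is elliptic of order one and the ghost operator is elliptic of order two.
\end{theorem}

\begin{proof}
(a) By (\ref{sq1}) and (\ref{sq2}), the bosonic operator is $\Delta_2\oplus\Delta_0\oplus\Delta_E\oplus\Delta_E$, up to signs. The two copies of $\Delta_E$ cancel the Lorentz ghosts eigenvalue by eigenvalue.

(b) Apply (\ref{L2a}) in each sector and subtract the ghosts. The terms $k(\Delta_E)$ cancel, leaving
\[
\gamma_{\rm EC}=k(\Delta_2)+k(\Delta_0)-2k(\Delta_1)-\tfrac12(\ind D_1+\ind D_2).
\]
The first three terms are $\gamma_{\rm metric}$, and the last is given by (\ref{ind}). For (\ref{EC}), use $32\pi^2\chi=\int\Riem^2$ and $48\pi^2\tau=\int R^{\mu\nu\rho\sigma}\tilde R_{\mu\nu\rho\sigma}$.

(c) This is shown in Appendix A.3.
\end{proof}

For later use we record the heat kernel formula \cite{V}. Let $\Delta=\nabla^*\nabla+Y$ act on the representation $(j_+,j_-)$, of dimension $n$. On an Einstein background,
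\begin{equation}\label{hk}
k(\Delta)=\frac1{(4\pi)^2}\int\Big[\tfrac12\tr\big(\tfrac23\Lambda-Y\big)^2+\frac n{180}(\Riem^2-4\Lambda^2)
-\frac n9\sum_\pm j_\pm(j_\pm+1)\tr\big(W^\pm+\tfrac13\Lambda\big)^2\Big],
\end{equation}
and $\Riem^2=4\sum_\pm\tr(W^\pm+\Lambda/3)^2$. The coefficients of $(\Riem^2,\Lambda^2)$ in the integrand are $(\frac{21}{20},-\frac{21}5)$ for $\Delta_2$, $(\frac1{180},\frac{53}{15})$ for $\Delta_0$, and $(-\frac{11}{180},\frac{82}{15})$ for $\Delta_1$. These reproduce (\ref{metric}).

Neither (a) nor (b) gives the coefficient $67/90$ of \cite{Ch}. On K3 that coefficient would differ from the metric result by $104/5$, which is not half an integer. Three contributions are missing from that computation. The tetrad mass term is left out of the operator, the Weyl terms in the square of the Dirac operator are set to zero, and $W^-$ is left out of the bundle curvature.

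\section{Pure connection formulation}

Call the background \emph{non-degenerate} if $\Lambda\neq0$ and both $M$ and $\Lambda-M$ are invertible at every point. By (\ref{S2}), this is exactly the condition for $\sigma$ to be an auxiliary field. It holds whenever $M$ is definite, which is the setting of \cite{FKP}. Eliminating $\sigma$ gives the Hessian of the pure connection action,
\begin{equation}\label{Sconn}
\tfrac12\la d^-a,M^{-1}d^-a\ra-\tfrac1{4\Lambda}\|d^*w\|^2-\tfrac14\la y,(\Lambda-M)^{-1}y\ra-\tfrac12\|a\|^2+\tfrac12\|w\|^2,
\end{equation}
where $y=\nabla^*(a-Tw)$.

We extend the gauge of \cite{GKS} to these backgrounds. Diffeomorphisms are fixed by $w=0$, so that $a$ lies in the rank-eight bundle $\mathcal K=\ker T^*$. Since $\delta w=T^*\nabla\phi-\Lambda\xi$, this condition determines $\xi=T^*\nabla\phi/\Lambda$ algebraically. Rotations are fixed by adding
\[
\tfrac14\big\la\nabla^*a,\big(M^{-1}+(\Lambda-M)^{-1}\big)\nabla^*a\big\ra .
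\]
The weight equals $\Lambda M^{-1}(\Lambda-M)^{-1}$, so it is invertible. The gauge-fixed action is $\frac12\la a,Pa\ra$, where
\begin{equation}
P=\Pi\hat P|_{\mathcal K},\qquad \hat P=D_1(2M)^{-1}D_1^*-1,
\end{equation}
and $\Pi$ is the orthogonal projector onto $\mathcal K$. By (\ref{I2}) and (\ref{I3}), the ghost operator is
\begin{equation}\label{ghconn}
\Delta_E-\Lambda^{-1}\nabla^*MTT^*\nabla=\Lambda^{-1}(\Lambda-M)\,\Delta',\qquad \Delta':=\Delta_E-2M .
\end{equation}
When $W^+\neq0$, the operator $P$ is not of Laplace type and (\ref{hk}) does not apply. Its divergence can nevertheless be found exactly.

\begin{theorem}\label{T2}
On a closed non-degenerate Einstein background, $P$ is elliptic and
\[
\gamma_{\rm conn}=\gamma_{\rm metric}+2\chi+7\tau .
\]
\end{theorem}

\begin{proof}
The operator $\hat P$ is elliptic because $D_1$ is. By (\ref{I3}), $D_1^*MT=MD_1^*T$. Also $D_1D_1^*=2d^*d^-+\nabla\nabla^*$. Hence (\ref{I4}) gives the intertwining relation
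\begin{equation}
\hat P\,MT=\tfrac12D_1D_1^*T-MT=\tfrac12T\Delta_1 .
\end{equation}
Since $T^*MT=\Lambda$, the map $U(a,\xi)=a+MT\xi$ is an isomorphism from $\mathcal K\oplus\Lambda^1$ to $E\otimes\Lambda^1$. The map $U'a=(\Pi a,T^*a)$ is an isomorphism in the opposite direction, and
\[
U'\hat PU=\begin{pmatrix}P&0\\ T^*\hat P&\frac32\Delta_1\end{pmatrix}.
\]
So $P$ is elliptic, and Lemma \ref{L1} gives $\ell(P)=\ell(\hat P)-2k(\Delta_1)$.

Next apply (\ref{L2b}) with $C=-2M$ on both summands. By (\ref{sq1}), $D_1^*D_1-2M=\Delta_2\oplus\Delta'$. Therefore
\[
\ell(\hat P)=2k(\Delta_2)+2k(\Delta')-2\ind D_1 .
\]
The ghost operator (\ref{ghconn}) has $\ell=2k(\Delta')$, so
\[
\gamma_{\rm conn}=k(\Delta_2)-k(\Delta')-k(\Delta_1)-\ind D_1 .
\]
Finally, (\ref{sq2}) and (\ref{ind2}) imply
\[
\Tr e^{-t\Delta_0}+\Tr e^{-t\Delta'}-\Tr e^{-t\Delta_1}=e^{2\Lambda t}\ind D_2 .
\]
Thus $k(\Delta')=k(\Delta_1)-k(\Delta_0)+\ind D_2$. Substituting this and using (\ref{ind}) proves the theorem.
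\end{proof}

Instantons provide an independent check. For $W^+=0$ we have $P=\frac3{2\Lambda}(\nabla^*\nabla+\Lambda)$ on the representation $(\frac32,\frac12)$, which is the operator of \cite{GKS}. Formula (\ref{hk}) gives the coefficients $(-\frac{11}{90},-\frac{28}{45})$ for $\nabla^*\nabla+\Lambda$ and $(\frac1{60},\frac{107}{45})$ for $\Delta'$. Hence
\begin{equation}
\gamma_{\rm conn}\big|_{W^+=0}=\frac1{(4\pi)^2}\int\Big(-\frac7{45}\Riem^2-\frac{242}{45}\Lambda^2\Big).
\end{equation}
Theorem \ref{T2} gives the same expression, once $\tau$ is eliminated with the instanton relation $2\chi+3\tau=\Lambda^2{\rm Vol}/6\pi^2$. This elimination is what produces the reversed sign of $\Riem^2$ noted in \cite{GKS}. On a general background the coefficient of $\Riem^2$ is $+98/45$, and the volume term is the metric one.

\section{Chiral deformations}

The deformations of (\ref{action}) are described by \cite{K06}
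\begin{equation}\label{def}
S_V=\frac1{8\pi G}\int B^i\wedge F^i+\frac12\Big(\Psi^{ij}+\tfrac13V(\Psi)\delta^{ij}\Big)B^i\wedge B^j .
\end{equation}
Here $B^i$ are arbitrary two-forms, $\Psi$ is symmetric and tracefree, and $V$ is an invariant power series. For $V=\Lambda$, the field $\Psi$ imposes $B=\Sigma$ and we return to (\ref{action}), with $\Psi=W^+$ on shell. The closure conjecture says that all divergences can be absorbed into $G$ and $V$, up to field redefinitions and topological terms.

We test this on graviton scattering in Minkowski space, for
\begin{equation}\label{V4}
V=\alpha\,(\tr\Psi^2)^2 .
\end{equation}
On shell, a change of $V$ changes the action by $\frac1{8\pi G}\int v\,\delta V$, where $v=\frac16B^i\wedge B^i$. The tree amplitudes of order $\alpha$ are therefore those of one insertion of $\int(\tr(W^+)^2)^2$ in GR. There is no such three-point amplitude. At four points there is only the all-plus contact term
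\begin{equation}\label{tree}
\mathcal A_0=\hat\alpha\big([12]^4[34]^4+[13]^4[24]^4+[14]^4[23]^4\big)
=\hat\alpha\,\mathcal T^2(s^4+t^4+u^4).
\end{equation}
In this section $s,t,u$ are Mandelstam variables, $\mathcal T=[12][34]/\la12\ra\la34\ra$ is the usual permutation-invariant phase, and $\hat\alpha$ is a non-zero numerical multiple of $G\alpha$.

\begin{theorem}\label{T3}
At one loop and first order in $\alpha$, the theory (\ref{V4}) requires an all-plus counterterm whose amplitude runs as
\begin{equation}\label{run}
\mu\frac{d\mathcal A}{d\mu}=-\frac{49\,G}{2\pi}\,\hat\alpha\,\mathcal T^2\,stu\,(s^2+t^2+u^2).
\end{equation}
It cannot be absorbed into $G$ and $V$. The family (\ref{def}) is therefore not closed under one-loop renormalisation.
\end{theorem}

\begin{proof}
We use the standard formula for one-loop running in terms of two-particle cuts \cite{CW}, in the form given for gravity in eq.~(18) of \cite{BHRSW}. For two identical particles crossing the cut, it reads
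\begin{equation}\label{cut}
\mu\frac{d\mathcal A}{d\mu}=-\frac1{16\pi^2}\sum_{\rm cuts}\mathcal R\int\frac{d^2\hat n}{4\pi}\,\mathcal A_L\mathcal A_R .
\end{equation}
The integral is over the direction of the cut momenta. The operation $\mathcal R$ removes the triangle and box integrals, whose divergences are infrared. The general formula also has a collinear term, proportional to a tree amplitude of the same order in the couplings. There is no four-point tree amplitude of order $G\hat\alpha$, so that term is absent. We evaluate (\ref{cut}) in partial waves, following the method of \cite{BFHP}.

Each channel has two equal cuts, with $\mathcal A_0$ on the left or on the right. In the $s$-channel, the other factor is the GR amplitude for two gravitons of equal helicity,
\[
\frac{8\pi G\,s^3}{t'u'}=\frac{32\pi G\,s}{1-z^2},
\]
where $z$ is the cosine of the angle between the cut and external momenta. With $x=(t-u)/s$,
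\[
s^4+t^4+u^4=s^4\Big(\tfrac75+\tfrac47P_2(x)+\tfrac1{35}P_4(x)\Big).
\]
Inside the cut, the azimuthal average turns the Legendre polynomial of degree $J$ into $P_J(x)P_J(z)$. The poles at $z=\pm1$ are the scalar triangles, and removing them replaces $P_J(z)$ by $P_J(z)-1$. The remaining integrals are
\[
\frac12\int_{-1}^1\frac{P_J(z)-1}{1-z^2}\,dz=0,\ -\frac32,\ -\frac{25}{12}\qquad\text{for }J=0,\ 2,\ 4 .
\]
Hence
\[
\mu\frac{d\mathcal A}{d\mu}=\frac{4G}\pi\,\hat\alpha\,\mathcal T^2K,\qquad
K=\sum_{\rm cyclic}s^5\Big[\tfrac67P_2\Big(\frac{t-u}s\Big)+\tfrac5{84}P_4\Big(\frac{t-u}s\Big)\Big].
\]
Now $K$ is a symmetric polynomial of degree five on $s+t+u=0$, so it is a multiple of $stu(s^2+t^2+u^2)$. At $(s,t,u)=(2,-1,-1)$ the three channels contribute $-13$, $-\frac{121}4$ and $-\frac{121}4$, while $stu(s^2+t^2+u^2)=12$. The multiple is $-\frac{49}8$, which proves (\ref{run}).

It remains to list the counterterms available in (\ref{def}). Field redefinitions and topological terms do not change amplitudes. One-loop counterterms are polynomial in $\alpha$, which has dimension $({\rm length})^6$. Dimensional analysis then gives $\delta G=0$ and
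\[
\delta V=G\big(c_2\tr\Psi^2+c_5\,\alpha\tr\Psi^2\tr\Psi^3\big)+O(\alpha^2).
\]
Since $\Psi$ vanishes in the background, terms of degree five or more do not contribute to four-point amplitudes.

For the $c_2$ term, let $V'$ be the tracefree gradient of $V$. The field equations of (\ref{def}) give $F=-(\Psi+V/3)B$ and $B^i\wedge B^j=2v(\delta^{ij}-V'^{\,ij})$. Therefore
\[
F^i\wedge F^i=2v\,\tr\big[(\Psi+V/3)^2(1-V')\big]=2v\big(\tr\Psi^2+O(\Psi^5)\big).
\]
So the $c_2$ term is topological up to terms of degree five or more. No available counterterm contributes at four points, whereas (\ref{run}) is non-zero.
\end{proof}

The required counterterm has four self-dual Weyl tensors and two further derivatives. Divergences are polynomial in $\Lambda$, so adding a cosmological constant does not restore closure by any renormalisation that is regular at $\Lambda=0$.

\section{Discussion}

The metric, chiral Einstein-Cartan and pure connection descriptions come from one quadratic action, and their logarithmic coefficients are equally spaced. On $S^4$ they are $-571/45$, $-481/45$ and $-391/45$. The spacing is half an index, and it arises from the choice of which fields are regulated. It can be absorbed into the Euler and Pontryagin couplings, so it does not affect scattering amplitudes. The one-loop divergence thus gives no evidence that the chiral theory is physically different from GR.

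For the deformations the new divergence is physical. In the Yang-Mills analogue \cite{K15} the coupling is dimensionless, and a gluon exchange between two legs of a quartic vertex adds no derivatives. A graviton exchange adds two. Theorem \ref{T3} shows that the resulting operator survives on shell.

All of our results are on shell. Theorems \ref{T1} and \ref{T2} concern the moduli of determinants on closed manifolds. We have not treated phases, integration over zero modes or boundaries. We have also not computed the finite parts in the first-order and pure connection regularisations, or the full divergence for general $V$.

\appendix
\section{Appendix: Identities and lemmas}

\subsection{Geometric identities}

By (\ref{eom}), the anti-self-dual part of $F$ vanishes, so $d^-\nabla=0$ on $E$. Only this part of $F$ enters the Weitzenb\"ock formula on $E\otimes\Lambda^-$. That formula therefore reads $2d^-d^*=\nabla^*\nabla+\frac43\Lambda-2W^-$, as for ordinary anti-self-dual forms. This is (\ref{I1}).

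The first part of (\ref{I2}) follows from $T^*\nabla r=d^*(r^i\Sigma^i)$. For the second, (\ref{T}) gives
\[
(\nabla^*TT^*\nabla r-\Delta_Er)^k=\tfrac12\epsilon^{ijk}\epsilon^{jlm}\Sigma^{i\mu\nu}F^l_{\mu\nu}r^m=2\big((\Lambda-M)r\big)^k .
\]

For (\ref{I3}), note that $MT\xi=-\iota_\xi F$. The Bianchi identity $dF=0$, together with $d\Sigma=0$, gives $d(MT\xi)=(\nabla_\xi M)\Sigma+M\,dT\xi$. Its anti-self-dual part is the first relation. Since $F$ is self-dual we also have $\nabla^\mu F_{\mu\nu}=0$, which gives the second.

Commuting derivatives on an $E$-valued one-form, and using the self-duality of $F$, gives
\[
\big((2d^*d^-+\nabla\nabla^*)a\big)^i_\nu=(\nabla^*\nabla+\Lambda)a^i_\nu+2\epsilon^{ijk}F^j_{\mu\nu}a^{k\mu}.
\]
For $a=T\xi$ the last term is $-2\epsilon^{ijk}M^{jl}J^lJ^k\xi=-2((\Lambda-M)T\xi)^i$. This is (\ref{I4}).

\subsection{Proofs of the lemmas}

We use the Wodzicki residue \cite{Wod,Scott}. It is a trace on classical pseudodifferential operators, and it vanishes on differential and smoothing operators. For a positive elliptic $Q$ of order $q$, it satisfies $\res X=q\,{\rm Res}_{z=0}\Tr(XQ^{-z})$. Below, inverses of elliptic operators mean parametrices.

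Let $P_t$ be a smooth elliptic family of order $m$. Take $Q=P_t^*P_t$, adding a smoothing operator to make it invertible. Then $k(P_t^*P_t)$ is the value of $\Tr Q^{-z}$ at $z=0$. Since $\partial_t\Tr Q^{-z}=-z\Tr(\dot QQ^{-1-z})$, we get $\dot k=-\res(\dot QQ^{-1})/2m$. The trace property turns this into the standard variation formula
\begin{equation}\label{var}
\frac d{dt}\ell(P_t)=-{\rm Re}\,\res(\dot P_tP_t^{-1}).
\end{equation}

\begin{proof}[Proof of Lemma \ref{L1}]
A bundle isomorphism is the product of an isometry and a positive endomorphism. Isometries do not change the spectrum of $P^*P$. The positive factor can be deformed to the identity along a path $U_t$. By (\ref{var}), $\ell$ then varies by $-\res(\dot U_tU_t^{-1})=0$.

For a triangular operator, multiply the off-diagonal block by $t$. Then $\dot P_tP_t^{-1}$ is strictly triangular, so its residue vanishes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
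Put $Q_t=D^*D+tC$. For (\ref{L2a}), replace $C$ by $tC$ in the block operator. The upper left block of its inverse is $Q_t^{-1}$. Both sides of (\ref{L2a}) therefore have $t$-derivative $-{\rm Re}\res(CQ_t^{-1})$, and we may set $C=0$. Next,
\[
\begin{pmatrix}0&D^*\\ D&-t\end{pmatrix}^{-1}=\begin{pmatrix}t(D^*D)^{-1}&D^{-1}\\ (D^*)^{-1}&0\end{pmatrix}.
\]
The lower right block vanishes, so $\ell$ does not depend on this $t$ either. At $t=0$ it equals
\[
k(D^*D)+k(DD^*)=2k(D^*D)-\ind D,
\]
which proves (\ref{L2a}).

For (\ref{L2b}), put $P_t=DC^{-1}D^*+t$. From $P_tD=DC^{-1}Q_t$ we get $\res P_t^{-1}=\res(Q_t^{-1}C)$. Hence $\ell(P_t)-\ell(Q_t)$ is constant, and we may set $t=0$.

Since $C$ is symmetric and invertible, $N_\theta=C^{-1}\cos\theta+i\sin\theta$ is invertible for $0\le\theta\le\pi/2$. By (\ref{var}), the derivative of $\ell(DN_\theta D^*)$ is $-{\rm Re}\res(\dot N_\theta N_\theta^{-1})=0$. Therefore
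\[
\ell(P_0)=\ell(iDD^*)=2k(DD^*)=\ell(Q_0)-2\ind D . \qedhere
\]
\end{proof}

\subsection{Gauge independence}

Let $\mathcal Q$ be the Hessian of (\ref{S2}) and $\mathcal G$ the gauge generator (\ref{sym}), so that $\mathcal{QG}=0$. Let $\mathcal F$ be the gauge condition and $\mathcal N$ the quadratic form in $(\lambda,\beta)$. The bosonic and ghost operators are
\[
\mathcal D=\begin{pmatrix}\mathcal Q&\mathcal F^*\\ \mathcal F&\mathcal N\end{pmatrix},\qquad \mathcal{FG}.
\]
Since $\mathcal D(\mathcal G\varepsilon,0)=(0,\mathcal{FG}\varepsilon)$, the upper right block of $\mathcal D^{-1}$ is $\mathcal G(\mathcal{FG})^{-1}$ and its lower right block is zero. The lower left block is the adjoint of the upper right one. When $\mathcal F$ and $\mathcal N$ vary, (\ref{var}) gives
\[
\frac d{dt}\ell(\mathcal D)=-2\,{\rm Re}\res\big(\dot{\mathcal F}\mathcal G(\mathcal{FG})^{-1}\big)=2\frac d{dt}\ell(\mathcal{FG}).
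\]
So $\gamma=\frac12\ell(\mathcal D)-\ell(\mathcal{FG})$ is constant. This proves Theorem \ref{T1}(c).

\begin{thebibliography}{99}

\bibitem{Plebanski} J.~F.~Plebanski, ``On the separation of Einsteinian substructures,'' J. Math. Phys. \textbf{18} (1977) 2511.

\bibitem{CDJM} R.~Capovilla, T.~Jacobson, J.~Dell and L.~J.~Mason, ``Selfdual two forms and gravity,'' Class. Quant. Grav. \textbf{8} (1991) 41.

\bibitem{KS} K.~Krasnov and Y.~Shtanov, ``Chiral perturbation theory for GR,'' JHEP \textbf{09} (2020) 017, arXiv:2007.00995.

\bibitem{Kpure} K.~Krasnov, ``Pure connection action principle for General Relativity,'' Phys. Rev. Lett. \textbf{106} (2011) 251103.

\bibitem{K06} K.~Krasnov, ``Renormalizable non-metric quantum gravity?,'' arXiv:hep-th/0611182.

\bibitem{CD} S.~M.~Christensen and M.~J.~Duff, ``Quantizing gravity with a cosmological constant,'' Nucl. Phys. B \textbf{170} (1980) 480.

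\bibitem{Ch} P.~Chattopadhyay, ``One-loop effective action in chiral Einstein-Cartan gravity,'' arXiv:2310.10405.

\bibitem{GKS} K.~Groh, K.~Krasnov and C.~F.~Steinwachs, ``Pure connection gravity at one loop: Instanton background,'' JHEP \textbf{07} (2013) 187, arXiv:1304.6946.

\bibitem{ACZ} R.~Aros, M.~Contreras and J.~Zanelli, ``Path integral measure for first order and metric gravities,'' arXiv:gr-qc/0303113.

\bibitem{BM} F.~T.~Brandt and G.~A.~Menezes, ``Off-shell one-loop counterterms of Palatini gravity with an independent background connection,'' arXiv:2611.20295.

\bibitem{KSh1} K.~Krasnov and A.~Shaw, ``Plebanski complex,'' arXiv:2502.19027.

\bibitem{KSh2} K.~Krasnov and A.~Shaw, ``First-order structure of the linearised Einstein equations: constant-curvature backgrounds,'' arXiv:2610.32692.

\bibitem{DvN} M.~J.~Duff and P.~van Nieuwenhuizen, ``Quantum inequivalence of different field representations,'' Phys. Lett. B \textbf{94} (1980) 179.

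\bibitem{K14} K.~Krasnov, ``GR uniqueness and deformations,'' arXiv:1410.8006.

\bibitem{K15} K.~Krasnov, ``One-loop beta-function for an infinite-parameter family of gauge theories,'' JHEP \textbf{03} (2015) 030, arXiv:1501.00849.

\bibitem{AHS} M.~F.~Atiyah, N.~J.~Hitchin and I.~M.~Singer, ``Self-duality in four-dimensional Riemannian geometry,'' Proc. R. Soc. Lond. A \textbf{362} (1978) 425.

\bibitem{V} D.~V.~Vassilevich, ``Heat kernel expansion: user's manual,'' Phys. Rept. \textbf{388} (2003) 279.

\bibitem{FKP} J.~Fine, K.~Krasnov and D.~Panov, ``A gauge theoretic approach to Einstein 4-manifolds,'' New York J. Math. \textbf{20} (2014) 293.

\bibitem{CW} S.~Caron-Huot and M.~Wilhelm, ``Renormalization group coefficients and the S-matrix,'' JHEP \textbf{12} (2016) 010.

\bibitem{BHRSW} P.~Baratella, D.~Haslehner, M.~Ruhdorfer, J.~Serra and A.~Weiler, ``RG of GR from on-shell amplitudes,'' arXiv:2109.06191.

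\bibitem{BFHP} P.~Baratella, C.~Fernandez, B.~von Harling and A.~Pomarol, ``Anomalous dimensions of effective theories from partial waves,'' arXiv:2010.13809.

\bibitem{Wod} M.~Wodzicki, ``Noncommutative residue. Chapter I. Fundamentals,'' Lecture Notes in Math. \textbf{1289} (1987) 320.

\bibitem{Scott} S.~Scott, ``The residue determinant,'' Comm. Partial Differential Equations \textbf{30} (2005) 483.

\end{thebibliography}
\end{document}
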